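\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Round}{\mathsf{Round}}
\DeclareMathOperator{\Var}{Var}

\title{Large Independent Sets on Expanders from a Single Eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bafna, Hsieh and Kothari showed that a linear-sized independent set can be found in polynomial time in every almost $3$-colorable regular graph with small second eigenvalue. We give a one-page proof of their theorem, with better constants, from the spectral theorem and the Cauchy--Schwarz inequality. The algorithm computes one eigenvector of the smallest eigenvalue and passes its positive and negative parts, as vertex weights, to the textbook $2$-approximation for vertex cover. Earlier proofs round a sum-of-squares relaxation or search through an eigenspace.

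The reason it works is that the eigenvector is nearly constant on each color class, and two of any three numbers have the same sign. The same algorithm proves their second theorem, on weak expanders with an independent set of size $(1/2-\eps)n$. A separate short argument handles their third, on certified small-set vertex expanders.
\end{abstract}

\section{Introduction}

Knowing that an $n$-vertex graph has a very large independent set does not make it easy to find one of linear size. Under the Unique Games Conjecture, the task is NP-hard even on graphs that become bipartite after deleting an arbitrarily small constant fraction of the vertices~\cite{BK09}, and a recent preprint gives unconditional NP-hardness on $3$-colorable graphs~\cite{Ope26}. It is therefore natural to ask which structural assumptions help. This paper concerns expansion.

Let $1=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n$ be the eigenvalues of the random walk matrix of a regular graph. \emph{One-sided} expansion is an upper bound on $\lambda_2$, while \emph{two-sided} expansion also bounds $|\lambda_n|$. A graph is \emph{$\eps$-almost $k$-colorable} if some $k$ independent sets cover all but at most $\eps n$ vertices.

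\paragraph{Prior Works on Two-Sided and One-Sided Expanders.}
Hoffman~\cite{Hof70} observed that a coloring forces a very negative eigenvalue, and Aspvall and Gilbert~\cite{AG84} proposed coloring by the signs of the bottom eigenvectors. These eigenvectors provably reveal a coloring planted in a random graph~\cite{AK97}, and most of one planted in a two-sided expander~\cite{DF16}.

Bafna, Hsieh and Kothari~\cite{BHK25} discovered that on one-sided expanders the number of colors matters. They find an independent set of size $10^{-4}n$ in every $10^{-4}$-almost $3$-colorable regular graph with $\lambda_2\le10^{-4}$, and they show that the corresponding problem for four colors is Unique Games-hard. We know of three approaches to the algorithmic result.
\begin{enumerate}
\item The original proof~\cite{BHK25} shows that $3$-colorings of an expander cluster, certifies this in the sum-of-squares (SoS) proof system, and rounds from several copies of a pseudo-distribution.
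\item Hsieh~\cite{Hsi25} gave a much shorter SoS proof, the simplest that we are aware of. It combines global correlation rounding, Pinsker's inequality, a local-to-global inequality, and a lower bound on the correlation across an edge.
\item Buhai, Hua, Steurer and V\'ari-Kakas~\cite{BHSV25} showed that spectral methods do apply. They bound the number of very negative eigenvalues of a one-sided expander, relate the color classes to the corresponding eigenspace, and enumerate a net of that space. Colorings with a class of size close to $n/2$ are treated separately. This is the work closest to ours.
\end{enumerate}

\paragraph{This Work.} We ask:
\begin{center}
\emph{Is one eigenvector enough to find a large independent set\\ in an almost $3$-colorable one-sided expander?}
\end{center}
It is. The following implies Theorem~1 of~\cite{BHK25}, in which all three constants are $10^{-4}$.

\begin{mtheorem}\label{thm:col}
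Let $G$ be a regular $10^{-3}$-almost $3$-colorable graph on $n$ vertices with $\lambda_2\le10^{-3}$. Then an independent set of size at least $n/40$ can be found in deterministic polynomial time.
\end{mtheorem}

The proof consists of the textbook facts in Section~\ref{sec:prelims}, which we prove, and of Section~\ref{sec:col}. It uses no convex relaxation, conditioning, eigenvalue counting or enumeration, and it has no case distinction on the sizes of the color classes.

The same algorithm gives Theorem~2 of~\cite{BHK25}, with $n/40$ in place of $n/1000$. Here $\lambda_2$ may be close to $1$, a range that the short proof in~\cite{Hsi25} does not cover.

\begin{mtheorem}\label{thm:is}
Let $0<\eps\le10^{-3}$, and let $G$ be a regular graph on $n$ vertices with $\lambda_2\le1-40\eps$ and an independent set of size at least $(\frac12-\eps)n$. Then an independent set of size at least $n/40$ can be found in deterministic polynomial time.
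\end{mtheorem}

Theorem~3 of~\cite{BHK25} replaces the spectral gap by an SoS certificate of small-set vertex expansion, so SoS is part of its hypothesis. For completeness we give it a short proof as well, independent of the rest of the paper. The original assumes $\eps\le\delta^3/100$ and finds $\Omega(\delta^3n)$ vertices.

\begin{mtheorem}\label{thm:ssve}
Let $0<\delta<\frac12$ and $0\le\eps\le\delta/400$. Let $G$ be a $(D,\delta)$-certified small-set vertex expander (Definition~\ref{def:ssve}) on $n$ vertices with an independent set of size at least $(\frac12-\eps)n$. Then an independent set of size $\Omega(\delta^2n)$ can be found in time $n^{O(D+1/\delta^2)}$.
\end{mtheorem}

We do not recover the further results of~\cite{Hsi25,BHSV25}, such as colorings of nearly half of the vertices or the extensions to graphs of low threshold rank.

\paragraph{Our Key Idea: one sign belongs to one color.}
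A bottom eigenvector is nearly constant on every independent set. With three colors, either its positive or its negative part must then lie almost entirely on a single color class, and this is all that a vertex cover algorithm needs.

That one-sided expansion makes color classes spectrally homogeneous is an insight of~\cite{BHSV25}, and Lemma~\ref{lem:flat} should be seen as a one-eigenvector relative of their variance bound. They also clean up an approximate solution by deleting a vertex cover. What we add is the direct proof of that lemma, the pigeonhole argument on signs, and the use of the eigenvector itself as a weight function. Together these remove the need to search for the color classes.

\section{Technical Overview}

\paragraph{The ideal case.}
Suppose that $G$ is $3$-colorable and $\lambda_2\le0$. Let $A$ be the random walk matrix and $f$ a bottom eigenvector. The form $\ip{h,Ah}$ is negative semidefinite on functions of mean zero, and it vanishes on functions supported on an independent set $C$. Every mean-zero function supported on $C$ is therefore in the kernel of $A$, and hence orthogonal to $f$. This says that $f$ is constant on $C$.

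So $f$ takes one value per color. As $f$ has mean zero, both signs occur, and one of them occurs for only one color. Thus $\{f>0\}$ or $\{f<0\}$ is a color class. It is large because $|f|$ has Rayleigh quotient at least $|\lambda_n|\ge1/2$, which in an expander keeps $f$ from concentrating on few vertices.

\paragraph{Handling errors.}
In general $f$ is only close to constant on each class, and its sign is unreliable where $|f|$ is small. Weighting each vertex by $|f|$ discounts exactly those vertices. The uncolored vertices have little weight by Cauchy--Schwarz.

\paragraph{Why four colors are different.}
With four colors, $f$ is still nearly constant on each class, but the signs can split two against two. This is the only step that fails, and some step must fail by the hardness result of~\cite{BHK25}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notations.}
Until Section~\ref{sec:ssve}, $G=(V,E)$ is a loopless regular graph of positive degree on $n$ vertices, and $A$ is its random walk matrix. For $g,h\in\R^V$, we write $\E h$ and $\Var h$ for the mean and variance at a uniformly random vertex, and we set $\ip{g,h}=\E[gh]$ and $\|h\|^2=\E[h^2]$. Then $\ip{g,Ah}=\E_{u\sim v}[g_uh_v]$, where $(u,v)$ is a uniformly random ordered edge. We write $h_+=\max(h,0)$ and $h_-=\max(-h,0)$.

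Put $\theta=-\lambda_n$, which is positive since $A$ has trace zero. Throughout, $f$ is any vector with
\[
Af=-\theta f,\qquad \|f\|=1 .
\]
It is orthogonal to the constant eigenvector $\one$, so $\E f=0$.

\subsection{Basic Spectral Facts}

\begin{fact}\label{fact:spec}
If $\lambda\ge\max(\lambda_2,0)$, then $\ip{h,Ah}\le(\E h)^2-\theta\ip{h,f}^2+\lambda\|h\|^2$ for all $h\in\R^V$.
\end{fact}
\begin{proof}
Expand $h$ in an orthonormal eigenbasis containing $\one$ and $f$. These two vectors contribute the first two terms, and all other basis vectors have eigenvalue at most $\lambda$.
\end{proof}

\begin{fact}[Hoffman's bound]\label{fact:hoffman}
If $C$ is an independent set of size $\alpha n>0$, then $\theta\ge\alpha/(1-\alpha)$.
\end{fact}
\begin{proof}
For $h=\one_C-\alpha$ we have $-\alpha^2=\ip{h,Ah}\ge-\theta\|h\|^2=-\theta\alpha(1-\alpha)$.
\end{proof}

\subsection{From Weights to Independent Sets}

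The following procedure outputs the complement of the weighted vertex cover found by the algorithm of Bar-Yehuda and Even~\cite{BE81}.
\begin{quote}
$\Round(w)$, for $w\in\R^V_{\ge0}$: Set $r=w$. For each edge $\{u,v\}$ in turn, subtract $\min(r_u,r_v)$ from both $r_u$ and $r_v$. Output $T=\{u:r_u>0\}$.
\end{quote}

\begin{fact}\label{fact:round}
The set $T=\Round(w)$ is independent. For every independent set $I$,
\[
\ip{w,\,2\one_I-1}\le\|w\|\sqrt{|T|/n}.
\]
\end{fact}
\begin{proof}
We have $0\le r\le w$ throughout, and once an edge is processed, $r$ stays zero at one of its endpoints. So $T$ is independent. The function $x=2\one_I-1$ satisfies $x_u+x_v\le0$ on every edge, so no step decreases $\ip{r,x}$. At the end, $\ip{w,x}\le\ip{r,x}\le\ip{w,\one_T}\le\|w\|\sqrt{|T|/n}$.
\end{proof}

\section{Independent Sets on Almost 3-colorable Expanders}\label{sec:col}

\begin{theorem}[Explicit version of Theorem~\ref{thm:col}]\label{thm:col-formal}
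If $G$ is $10^{-3}$-almost $3$-colorable and $\lambda_2\le10^{-3}$, then Algorithm~\ref{alg:main} outputs an independent set of size at least $n/40$.
\end{theorem}

\begin{mdframed}
\begin{algorithm}[Round the bottom eigenvector]\label{alg:main}\mbox{}
\begin{description}
\item[Input:] A regular graph $G$.
\item[Output:] An independent set.
\item[Operation:]\mbox{}
\begin{enumerate}
\item Compute a unit eigenvector $f$ for the smallest eigenvalue of $A$.
\item Return the larger of $\Round(f_+)$ and $\Round(f_-)$.
\end{enumerate}
\end{description}
\end{algorithm}
\end{mdframed}

\subsection{Spectral Gap implies a Flat Eigenvector}

Let $\lambda\ge\max(\lambda_2,0)$. We apply Fact~\ref{fact:spec} to two test functions.

\begin{lemma}[$f$ is nearly constant on independent sets]\label{lem:flat}
Let $C$ be an independent set, and let $a$ be the average of $f$ over $C$ (with $a=0$ if $C$ is empty). Then $\|(f-a)\one_C\|^2\le\lambda/\theta$.
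\end{lemma}
\begin{proof}
Let $h=(f-a)\one_C$. Since $C$ is independent, $\ip{h,Ah}=0$. Also $\E h=0$, and so $\ip{h,f}=\ip{h,f-a}=\|h\|^2$. Fact~\ref{fact:spec} now reads $0\le-\theta\|h\|^4+\lambda\|h\|^2$.
\end{proof}

\begin{lemma}[$f$ is spread out]\label{lem:spread}
$(\E|f|)^2\ge\theta-\lambda$.
\end{lemma}
\begin{proof}
The entries of $A$ are nonnegative, so $\theta=-\ip{f,Af}\le\ip{|f|,A|f|}\le(\E|f|)^2+\lambda$.
\end{proof}

\subsection{Analysis of the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:col-formal}]
Let $\lambda=\eps=10^{-3}$. Partition $V$ into independent sets $C_1,C_2,C_3$ and a set $Z$ of at most $\eps n$ vertices. Some $C_i$ has size at least $0.333n$, so $\theta\ge0.499$ by Fact~\ref{fact:hoffman}.

Let $a_i$ be the average of $f$ over $C_i$. Two of the $a_i$ are nonpositive or two are nonnegative. The algorithm treats $f$ and $-f$ alike, so after renaming the colors we may assume that $a_2,a_3\le0$. Then $f_+\le|f-a_i|$ on $C_i$ for $i=2,3$. By Cauchy--Schwarz and Lemma~\ref{lem:flat}, the weight outside $C_1$ is
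\[
\E[f_+\one_{V\setminus C_1}]\le\|f_+\one_{C_2\cup C_3}\|+\|f_+\|\,\|\one_Z\|\le\sqrt{2\lambda/\theta}+\sqrt{\eps}\le0.095 .
\]
By $\E f=0$ and Lemma~\ref{lem:spread}, the total weight is $\E f_+=\frac12\E|f|\ge\frac12\sqrt{0.498}\ge0.35$. Hence
\[
\ip{f_+,\,2\one_{C_1}-1}=\E f_+-2\,\E[f_+\one_{V\setminus C_1}]\ge0.16 .
\]
Since $\|f_+\|\le1$, Fact~\ref{fact:round} gives $|\Round(f_+)|\ge0.16^2n>n/40$.
\end{proof}

\begin{remark}[Precision]\label{rem:precision}
It suffices to use a rational vector within distance $10^{-3}$ of a unit bottom eigenvector, which standard linear algebra provides in deterministic polynomial time. Taking positive parts does not increase distances, so Fact~\ref{fact:round} still gives at least $(0.159/1.001)^2n>n/40$ vertices. The same applies in the next section.
\end{remark}

\section{Independent Sets on Weak Spectral Expanders}\label{sec:is}

\begin{theorem}[Explicit version of Theorem~\ref{thm:is}]\label{thm:is-formal}
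Let $0<\eps\le10^{-3}$. If $\lambda_2\le1-40\eps$ and $G$ has an independent set $I$ of size at least $(\frac12-\eps)n$, then Algorithm~\ref{alg:main} outputs an independent set of size at least $n/40$.
\end{theorem}

\subsection{Spectral Gap implies Correlation with the Solution}

Assume the hypotheses of the theorem and let $x=2\one_I-1$. As in the analysis of Unique Games on expanders~\cite{AKK+08}, we multiply the vector in hand by the hidden solution and apply the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\E_{u\sim v}(h_u-h_v)^2=2\ip{h,h-Ah}\ge2(1-\lambda_2)\Var h\ge80\eps\Var h .
\end{equation}

\begin{lemma}\label{lem:corr}
$\Var|f|\le0.1$ and $|\ip{f,x}|\ge0.64$.
\end{lemma}
\begin{proof}
A random edge has exactly one endpoint in $I$ with probability $2|I|/n\ge1-2\eps$. Thus $-\theta\le\ip{x,Ax}\le-1+4\eps$, and
\[
\E_{u\sim v}(f_u+f_v)^2=2-2\theta\le8\eps .
\]
Since $\bigl||f_u|-|f_v|\bigr|\le|f_u+f_v|$, inequality~\eqref{eq:poincare} gives $\Var|f|\le0.1$.

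Let $g$ be $f$ clipped to the interval $[-1,1]$. As $\E|f|\le1$, we have $|f-g|=(|f|-1)_+\le\bigl||f|-\E|f|\bigr|$, so $\|f-g\|\le\sqrt{0.1}$. Clipping is odd and $1$-Lipschitz, so on an edge with $x_u\ne x_v$,
\[
|x_ug_u-x_vg_v|=|g_u+g_v|\le|f_u+f_v| .
\]
On the other edges, which form at most a $2\eps$ fraction, the left side is at most $2$. By~\eqref{eq:poincare}, $\Var(xg)\le(8\eps+4\cdot2\eps)/(80\eps)=0.2$. The triangle inequality for standard deviations now yields
\[
1-\ip{f,x}^2=\Var(xf)\le\bigl(\sqrt{0.2}+\sqrt{0.1}\bigr)^2<0.59<1-0.64^2 .\qedhere
\]
\end{proof}

\subsection{Analysis of the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:is-formal}]
Replacing $f$ by $-f$ if necessary, we have $\ip{f,x}\ge0.64$. Let $m=\E|f|\le1$. By Cauchy--Schwarz and Lemma~\ref{lem:corr},
\[
\ip{|f|,x}=\ip{|f|-m,\,x}+m\,\E x\ge-\sqrt{0.1}-2\eps\ge-0.32 .
\]
Hence $\ip{f_+,x}=\frac12\ip{f+|f|,\,x}\ge0.16$, and Fact~\ref{fact:round} gives $|\Round(f_+)|\ge0.16^2n>n/40$.
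\end{proof}

\section{Independent Sets on Certified Vertex Expanders}\label{sec:ssve}

We now prove Theorem~\ref{thm:ssve}. Here $G$ need not be regular. From~\cite{BHK25} we take the idea of applying the certificate to the intersection of several independent samples. We reduce correlations before doing so, after which a second moment estimate finishes the proof. This replaces their covering argument and their reweighting by approximate step functions.

\subsection{Certificates and Pseudo-distributions}

\begin{definition}[\cite{BHK25}]\label{def:ssve}
$G$ is a \emph{$(D,\delta)$-certified small-set vertex expander} if there is a univariate polynomial $p$ of degree at most $D$, with $p(z)\ge3z$ on $[0,\delta]$ and $p(z)\ge0$ on $[0,1]$, such that $\E_uy_u\ge p(\E_ux_u)$ has a degree-$D$ SoS proof from the constraints $x_u^2=x_u$, $y_u^2=y_u$, and $y_u\ge x_v$ for $v$ equal or adjacent to $u$.
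\end{definition}

The condition $p\ge0$ on $[0,1]$ is not displayed in the definition in~\cite{BHK25}, but their rounding proof assumes the stronger condition $p([0,1])\subseteq[0,1]$. We do not need their normalizations of $p$.

A \emph{degree-$L$ pseudo-expectation} for our problem is a linear functional $\pE$ on polynomials of degree at most $L$ in $(x_u)_{u\in V}$ with $\pE1=1$ and the following properties. It vanishes on multiples of the \emph{equality constraints} $x_u^2-x_u$ (for $u\in V$) and $x_ux_v$ (for $\{u,v\}\in E$). It is nonnegative on squares, and on squares times $\E_ux_u-\frac12+\eps$. One exists by the promise on $G$, and semidefinite programming finds one in time $n^{O(L)}$~\cite{Par00,Las01}. As in~\cite{BHK25}, we suppress the exponentially small error of the solver.

Write $m_u=\pE x_u$ and $m_{uv}=\pE x_ux_v$. Call a polynomial \emph{idempotent} if it equals its square modulo the equality constraints. The polynomials $x_ux_v$, $x_u(1-x_v)$ and $1-x_u$ are idempotent, so $0\le m_{uv}\le m_u\le1$ when $L\ge4$. On an edge, $1-x_u-x_v$ is idempotent too, so $\{u:m_u>\frac12\}$ is an independent set.

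\begin{fact}[Global correlation rounding \cite{BRS11,RT12}]\label{fact:gcr}
For $\tau\in(0,1)$ there is $k=O(1/\tau^2)$ with the following property. Every pseudo-expectation of degree $L+2k$, where $L\ge4$, can be conditioned on some assignment to at most $k$ variables so that the resulting degree-$L$ pseudo-expectation satisfies $\E_{u,v}|m_{uv}-m_um_v|\le\tau$. Here $u,v$ are independent uniform vertices.
\end{fact}

\subsection{Vertex Expansion implies a Moment Inequality}

\begin{lemma}\label{lem:moment}
Let $G$ be as in Definition~\ref{def:ssve}, and let $\pE$ have degree $L=2D+4$. For all integers $t\ge1$,
\[
2\,\E_um_u^t\le\E_u(1-m_u)^t+\frac3\delta\,\E_{u,v}m_{uv}^t .
\]
\end{lemma}
\begin{proof}
Take $t$ copies $x^{(1)},\dots,x^{(t)}$ of the variables, and extend $\pE$ multiplicatively across copies to polynomials of degree at most $L$ in each copy. The extension vanishes on multiples of the equality constraints. It is nonnegative on squares, because its moment matrix is a tensor power of a positive semidefinite matrix. Define
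\[
X_u=\prod_{i=1}^tx_u^{(i)},\qquad Y_u=X_u+\prod_{i=1}^t\bigl(1-x_u^{(i)}\bigr),\qquad z=\E_uX_u .
\]
These have degree at most one in each copy. The polynomials $X_u$, $1-X_u$ and $Y_u$ are idempotent. So is $Y_u-X_v$ for $v$ equal or adjacent to $u$, since then $Y_uX_v\equiv X_v$. Substitute $(X,Y)$ in the certificate and replace each factor $Y_u-X_v$ by its square. This gives $\pE[\E_uY_u]\ge\pE[p(z)]$.

The univariate polynomial $p(z)-3z+3z^2/\delta$ is nonnegative on $[0,\delta]$ and on $[\delta,1]$. By Luk\'acs's theorem it is a sum of terms of degree at most $\max(D,2)$, each a square times one of $1$, $z$, $1-z$, $z(1-z)$. Both $z$ and $1-z$ are averages of idempotents, so $\pE[p(z)]\ge3\pE[z]-\frac3\delta\pE[z^2]$. The lemma follows from
\[
\pE[\E_uY_u]=\E_um_u^t+\E_u(1-m_u)^t,\qquad\pE[z]=\E_um_u^t,\qquad\pE[z^2]=\E_{u,v}m_{uv}^t .\qedhere
\]
\end{proof}

\subsection{Rounding}

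\begin{proof}[Proof of Theorem~\ref{thm:ssve}]
Let $\tau=\delta/120$ and $L=2D+4$. Compute a pseudo-expectation of degree $L+O(1/\tau^2)$, find the conditioning of Fact~\ref{fact:gcr} by exhaustive search, and output the independent set $\{u:m_u>\frac12\}$. Let $\eta n$ be its size. Choose $t$ so that $s=2^{-t}\in(\delta/20,\delta/10]$. We bound the three terms in Lemma~\ref{lem:moment} using the convexity of the $t$-th power.
\begin{enumerate}
\item $\E_um_u^t\ge(\frac12-\eps)^t\ge s-\eps$.
\item For $m\in[0,1]$ we have $(1-m)^t\le s+2(\frac12-m)_+$. Moreover, $\E_u(\frac12-m_u)_+\le\eps+\E_u(m_u-\frac12)_+\le\eps+\eta/2$. So $\E_u(1-m_u)^t\le s+2\eps+\eta$.
\item For $m\in[0,\frac12]$ we have $m^t\le s^2+4s(m-\frac14)_+$. All but a $2\eta$ fraction of pairs have $m_u,m_v\le\frac12$, and for these, $m_{uv}\le\frac12$ and $(m_{uv}-\frac14)_+\le|m_{uv}-m_um_v|$. So $\E_{u,v}m_{uv}^t\le s^2+4s\tau+2\eta$.
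\end{enumerate}
Substituting and rearranging,
\[
s\le4\eps+\frac{3s^2}{\delta}+\frac{12s\tau}{\delta}+\Bigl(1+\frac6\delta\Bigr)\eta\le0.2s+0.3s+0.1s+\frac{7\eta}{\delta} .
\]
Therefore $\eta\ge0.4s\delta/7\ge\delta^2/350$.
\end{proof}

\end{document}
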